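\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Multiscale Integrators and the Optimal Effort of\\ Strong Simulation for L\'evy-driven Systems}
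\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vector field evaluations are needed for the strong approximation of a stochastic differential system driven by $d$ independent L\'evy processes. If the vector fields have $n$ bounded derivatives and $d\geq 2n+8$, root mean-square accuracy $\eps$ costs $\min_{1\leq k\leq n}d^{(k-1)/2}\eps^{-2/k}$ evaluations in the worst case, up to constants depending only on $n$. Stochastic Taylor schemes of order $k/2$ have $d^{k-1}$ in place of $d^{(k-1)/2}$. The optimum is attained by a new derivative-free integrator that applies the corrections of each order on a separate grid. The matching lower bound holds for every adaptive randomized algorithm, even one that knows the whole driving path. It rests on estimates for the approximation of iterated integrals by tensors of low rank.
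\end{abstract}

\section{Introduction}
This paper concerns the effort required for the strong simulation of It\^o systems
\begin{equation}\label{sde}
y_t=y_0+\sum_{i=0}^d\int_0^tV_i(y_{s-})\,\rd Z^i_s,\qquad 0\leq t\leq1.
\end{equation}
Here $Z^0_t=t$, and $Z^1,\ldots,Z^d$ are independent square-integrable L\'evy martingales. The vector fields $V_i\colon\R^\ell\to\R^\ell$ have $n$ bounded derivatives and need not commute. Curry, Ebrahimi--Fard, Malham \& Wiese \cite{CEMW} showed that stochastic Taylor schemes for such systems can be improved: the same iterated integrals yield a smaller leading coefficient in the local error. They weigh this gain against two kinds of effort, evaluating the vector fields and generating the integrals.

Behind such comparisons lies a more basic question. How much effort does a given accuracy require when all methods are allowed? The main issue is the dependence on $d$. A stochastic Taylor scheme of strong order $k/2$ takes about $\eps^{-2/k}$ steps to reach error $\eps$. Each step involves about $d^k$ iterated integrals, and as many derivatives of the vector fields \cite{KP,PBL}. Linearity reduces the number of evaluations to about $d^{k-1}$ per step. For $k=2$ this is the count achieved by R\"o{\ss}ler's Runge--Kutta methods \cite{R10,R25}.

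Normalize the vector fields and the total variance of the noise, and count one evaluation for each value of a linear combination $\sum_i\xi_iV_i$. We prove that, for $d\geq2n+8$, the least worst-case error achievable with $N$ evaluations has the exact order
\[
\prod_{j=0}^{n-1}\min\{1,d^j/N\}^{1/2},
\]
uniformly in $N$ and $d$. Thus at every order the classical factor $d^{k-1}$ can be replaced by its square root, and no further improvement is possible. The argument has four steps.

\emph{Step (1).} The Milstein correction is expensive, but it is small and its coefficients vary slowly. We therefore take Euler steps of size $h_0$, accumulate the double integrals, and apply the correction only once in each interval of a larger size $h_1$. The error is of order $(h_0h_1)^{1/2}$ and the effort is of order $1/h_0+d/h_1$. The choice $h_1=dh_0$ saves a factor $\sqrt d$. At higher orders, postponing a correction creates new error terms that must be corrected in turn. In \S\ref{sec:trees} we organize these terms using rooted trees whose edges are labelled by grids.

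\emph{Step (2).} In \S\ref{sec:global} we show that step sizes $h_0\leq\cdots\leq h_{n-1}$ give a global error of order $(h_0\cdots h_{n-1})^{1/2}$. The constant depends only on $n$. The noise needs only second moments, and no derivative has to be evaluated.

\emph{Step (3).} For the lower bound, \S\ref{sec:rank} studies how well the tensor $\int X^1\otimes\cdots\otimes X^k\otimes\rd B$, formed from independent Brownian motions, can be approximated by tensors of low rank. The key estimate bounds from below the volume spanned by values of the integrand. It is proved by splitting a grid into interleaved coarser grids, and it produces the same hierarchy of scales as Step (1).

\emph{Step (4).} In \S\ref{sec:opt} we construct random vector fields for which each evaluation reveals only a tensor of bounded rank. Step (3) then limits the accuracy of every algorithm.

We count evaluations and stochastic integrals. We do not count arithmetic on stored vectors, or the work of sampling the integrals from their joint law. These costs can matter in practice, and we make no claim of optimality for them.

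The balance between evaluation and sampling effort was analysed by Lord, Malham \& Wiese \cite{LMW}. The classical lower bounds of Clark \& Cameron \cite{CC}, M\"uller-Gronbach \cite{MG} and Dickinson \cite{Di} restrict the information about the driving path to point values or linear functionals. They do not apply once iterated integrals are supplied. Przyby{\l}owicz, Sobieraj \& St\c{e}pie\'n \cite{PSS} obtain complexity bounds at the level of the Euler scheme for countably many driving processes. Ferrucci, Perr\'ee \& Lyons \cite{FPL} optimize the number of intervals and the truncation level when a path is stored through its iterated integrals on one partition. The singular values of the L\'evy area matrix are studied in \cite{DO}. To our knowledge, the optimal joint dependence on $\eps$ and $d$ was not known even at strong order one.

Several ingredients come from elsewhere. Tree expansions for stochastic equations are standard \cite{BB,Gu}, as are jump-adapted grids \cite{PBL}. The use of one resolution for each factor recalls Smolyak's construction \cite{Sm}. Doikov, Chayti \& Jaggi \cite{DCJ} gain a factor $\sqrt d$ in optimization by reusing a Hessian for $d$ steps, which is close in spirit to our order one scheme. Gaussian priors are a standard source of lower bounds \cite{TWW}. Counting sign patterns to bound approximation errors is due to Warren \cite{Wa}; see also Maiorov \cite{Ma}.

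Our new results are the following.
\begin{enumerate}
\item An integrator of every order whose mean-square error is bounded by a constant times the product of its step sizes (Theorem~\ref{th:global}).
\item Lower bounds for the low rank approximation of iterated integrals (Theorem~\ref{th:rank}).
\item The exact order of the minimal error, both when the vector fields are evaluated together and when each is charged separately (Theorem~\ref{th:main}(a)).
\item A reduction in the number of stochastic integrals from $d^k\eps^{-2/k}$ to $d^{(k+1)/2}\eps^{-2/k}$. For the best $k$, no method can manage with a smaller order of \emph{bits} of information about the path (Theorem~\ref{th:main}(b)).
\end{enumerate}
Explicit integrators are given in \S\ref{sec:ex}.

\section{Effort and minimal errors}\label{sec:model}
Fix $n\geq1$. All vector and tensor norms are Euclidean. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

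\begin{definition}[Admissible systems]
The system \eqref{sde}, with any state dimension $\ell$ and deterministic $y_0$, is admissible if:
(i) $Z^1,\ldots,Z^d$ are independent real L\'evy processes with mean zero and $\sum_{i\geq1}\E(Z^i_1)^2\leq1$; and
(ii) each $V_i$ is of class $C^n$, and $|D^qV_i(y)[u_1,\ldots,u_q]|\leq|u_1|\cdots|u_q|$ for $0\leq q\leq n$.
\end{definition}

This normalization keeps $\|y_1-y_0\|_{L^2}\leq2$ for all $d$ and $\ell$.

\begin{definition}[Queries and minimal errors]
A \emph{single query} returns $D^qV_i(y)[u_1,\ldots,u_q]$ for a chosen index $i$, order $0\leq q\leq n$, point $y$ and vectors $u_1,\ldots,u_q$. A \emph{joint query} returns this vector for all $i$ at once. An algorithm is given $\ell$, $y_0$, the law of $Z$, the whole path of $Z$, and independent randomness. It chooses queries measurably and adaptively, stops, and outputs $\hat y$. We set
\[
e_{\mathrm{joint}}(N)=\inf\,\sup\,\|y_1-\hat y\|_{L^2}.
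\]
The supremum is over admissible systems. The infimum is over algorithms whose expected number of joint queries is at most $N$ on every admissible system. We define $e_{\mathrm{single}}(N)$ in the same way.
\end{definition}

\begin{remark}[The two counts]
The joint count is appropriate when $\sum_i\xi_iV_i(y)$ is computed in one pass, as for multiplicative noise in a discretized stochastic partial differential equation. The single count is the one used in \cite{R10}. An Euler step costs one joint query, or $d+1$ single queries.
\end{remark}

\begin{definition}[Codes]
A code of $R$ bits is a measurable function of the path of $Z$ that takes at most $2^R$ values and does not depend on the vector fields. We write $e_{\mathrm{bit}}(R)$ for the infimal worst-case error when $\hat y$ is computed from such a code, with unlimited access to the vector fields.
\end{definition}

For $\kappa\in\{1,d\}$ put $\kappa_0=\kappa$ and $\kappa_j=d^j$ for $j\geq1$. The rate in our main theorem is given by
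\begin{equation}\label{rate}
r_\kappa(N)^2=\prod_{j=0}^{n-1}\min\Bigl\{1,\frac{\kappa_j}N\Bigr\}
=\min_{0\leq k\leq n}\frac{\kappa_0\cdots\kappa_{k-1}}{N^k}.
\end{equation}
Multiplying $N$ by a constant changes $r_\kappa(N)$ by at most a constant factor.

\section{Labelled trees and multiscale integrators}\label{sec:trees}
We first introduce the grids, then the trees that encode the corrections, and finally the integrator. We work in the augmented filtration of $Z$. Let $h_0\leq\cdots\leq h_{n-1}\leq1$ be integer powers of two, and set
\[
\eps_h=(h_0h_1\cdots h_{n-1})^{1/2}.
\]

\begin{definition}[Grids and local integrals]
The grid $\T_j\subset[0,1]$ consists of the multiples of $h_j$ and the times at which some $Z^i$ has a jump of modulus greater than $h_j^{1/2}$. For $0<t\leq1$, let $\sigma_j(t)$ be the last point of $\T_j$ strictly before $t$. For a predictable integrand $G=(G^0,\ldots,G^d)$ write $G\cdot\rd Z=\sum_iG^i\rd Z^i$ and
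\[
(J_jG)(t)=\int_{(\sigma_j(t),\,t)}G\cdot\rd Z .
\]
\end{definition}

The grids are nested, $\T_0\supset\cdots\supset\T_{n-1}$. If $\nu_i$ is the L\'evy measure of $Z^i$, then $\sum_i\int v^2\nu_i(\rd v)\leq1$. Hence the number of intervals of $\T_j$ is at most $1/h_j$ plus a Poisson variable of mean at most $1/h_j$. The process $J_jG$ is adapted and left-continuous.

We write $G=O(\delta)$ if $\sup_t\max_i\|G^i_t\|_{L^p}\leq C_{n,p}\,\delta$ for every $p<\infty$, and similarly for processes without an index $i$. By H\"older's inequality, such bounds can be multiplied.

\begin{lemma}[Size of local integrals]\label{lem:J}
If $G=O(\delta)$, then $J_jG=O(h_j^{1/2}\delta)$.
\end{lemma}
\begin{proof}
Put $h=h_j$, let $p\geq2$, and let $t\in(kh,kh+h]$. Let $\tilde Z$ be $Z$ with its jumps of modulus greater than $h^{1/2}$ removed. There is no such jump in $(\sigma_j(t),t)$, so
\[
|(J_jG)(t)|\leq2\sup_{kh\leq s\leq kh+h}\Bigl|\int_{(kh,s]}G\cdot\rd\tilde Z\Bigr|.
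\]
For $i\geq1$ the process $\tilde Z^i$ is a martingale minus a drift of rate $\int_{|v|>\sqrt h}v\,\nu_i(\rd v)$. The moduli of these rates sum to at most $h^{-1/2}$. The drifts and the term $i=0$ therefore contribute $O(h^{1/2}\delta)$.

For the martingale part $\mathcal M$ we use the inequality
\[
\E\sup|\mathcal M|^p\leq C_p\Bigl(\E\langle\mathcal M\rangle^{p/2}+\E\sum|\Delta\mathcal M|^p\Bigr),
\]
where $\langle\mathcal M\rangle$ is the trace of the predictable bracket. It holds in Hilbert space, so $C_p$ is independent of $\ell$. See \cite{MR} for the jump part; for the continuous part it is the Burkholder--Davis--Gundy inequality. The drivers are orthogonal and have total variance at most one, so Minkowski's inequality gives $\|\langle\mathcal M\rangle\|_{L^{p/2}}\leq C_{n,p}h\delta^2$. They have no common jumps, so the second term is at most
\[
C_{n,p}\,h\delta^p\sum_i\int_{|v|\leq\sqrt h}|v|^p\nu_i(\rd v)\leq C_{n,p}\,h^{p/2}\delta^p.\qedhere
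\]
\end{proof}

\begin{definition}[Labelled trees and their values]
A tree is a planar rooted tree in which every edge has a \emph{label} and every vertex has a \emph{mark}, both in $\{0,\ldots,n-1\}$. Its weight $w(\tau)$ is the product of $h_a^{1/2}$ over its edge labels $a$. Let $U_0,\ldots,U_{n-1}$ be adapted left-continuous step processes in $\R^\ell$. Suppose the root of $\tau$ has mark $j$ and is joined to subtrees $\tau_1,\ldots,\tau_k$ by edges labelled $a_1,\ldots,a_k$. The value of $\tau$ is the integrand
\[
[\tau]^i=D^kV_i(U_j)\bigl[J_{a_1}[\tau_1],\ldots,J_{a_k}[\tau_k]\bigr],\qquad 0\leq i\leq d.
\]
Values extend linearly to combinations of trees.
\end{definition}

We only use trees from a finite set depending on $n$, with fewer than $n$ children at each vertex. By Lemma~\ref{lem:J} and induction from the leaves,
\begin{equation}\label{treebound}
[\tau]=O(w(\tau)).
\end{equation}

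\begin{definition}[Proper and frozen trees]
A tree with $m$ edges is \emph{proper} if its marks are at most $m$, and its edges can be numbered $1,\ldots,m$ so that edge $r$ has label at most $r-1$. It is \emph{frozen} if it is proper and all its marks equal $m$.
\end{definition}

The condition on the labels says that they form a parking function. It implies that $w(\tau)^2\leq h_0\cdots h_{m-1}$ when $m\leq n$, and that $w(\tau)\leq\eps_h$ when $m\geq n$.

Write $\langle a,\tau\rangle$ for the branch obtained by adding an edge labelled $a$ below the root of $\tau$. Suppose that for each $m<n$ we are given a linear combination $\fF_m$ of frozen trees with $m$ edges. Define the combinations of branches
\[
\fD=\sum_{m<n}\langle m,\fF_m\rangle,\qquad
\fD_j=\sum_{m\leq j}\bigl(\langle j+1,\fF_m\rangle-\langle j,\fF_m\rangle\bigr),\quad 0\leq j\leq n-2.
\]
Attaching copies of these to a vertex is understood multilinearly. New branches are placed to the right of the existing ones.

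\begin{procedure}[Freezing]\label{proc}
\leavevmode
\begin{enumerate}
\item Start from the sum over $0\leq q<n$ of $1/q!$ times a root marked $0$ with $q$ copies of $\fD$ attached.
\item Delete all trees with at least $n$ edges.
\item Suppose a tree with $m$ edges has a vertex with mark less than $m$. Let $v$ be the first such vertex in depth-first order, and let $j$ be its mark. Replace the tree by the sum over $0\leq q<n-m$ of $1/q!$ times the same tree, with the mark of $v$ raised to $j+1$ and $q$ copies of $\fD_j$ attached at $v$.
\item Repeat 2 and 3 until neither applies.
\end{enumerate}
\end{procedure}

\begin{lemma}[Existence of the corrections]\label{lem:trees}
The procedure terminates, every tree it produces is proper, and the final trees are frozen. There is a unique choice of $\fF_0,\ldots,\fF_{n-1}$ for which the result is $\fF_0+\cdots+\fF_{n-1}$.
\end{lemma}
\begin{proof}
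Every tree produced in step 3 has either more edges than the tree it replaces, or the same edges and a larger sum of marks. Hence the procedure terminates.

In step 1, number the edges branch by branch. Within $\langle m,\tau\rangle$, take the $m$ edges of $\tau$ in a proper order and then the edge labelled $m$. This branch has $m+1$ edges and its marks equal $m$, so the tree is proper. In step 3 all new labels and marks are at most $j+1\leq m$, so properness is preserved if we number the new edges last. A proper tree to which step 3 does not apply is frozen.

Any use of $\fF_m$ adds $m+1$ edges, and no tree ever loses an edge. The part of the result with $m$ edges therefore depends only on $\fF_0,\ldots,\fF_{m-1}$. This determines $\fF_m$ recursively.
\end{proof}

From now on $\fF_0,\ldots,\fF_{n-1}$ denote this choice. They do not depend on $d$, the system or the step sizes. The first, $\fF_0$, is a single vertex.

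\begin{definition}[Multiscale integrator]
Put $\hat y_0=y_0$, $U_j(s)=\hat y_{\sigma_j(s)}$ and $F_j=[\fF_j]$. At the successive points $t>0$ of $\T_0$ set
\begin{equation}\label{scheme}
\hat y_t=\hat y_{\sigma_0(t)}+\sum_{j\,:\,t\in\T_j}\int_{(\sigma_j(t),\,t]}F_j\cdot\rd Z+e_t .
\end{equation}
Here $e_t$ is any adapted implementation error with $|e_t|\leq h_0\eps_h$.
\end{definition}

\begin{remark}[Separated form]\label{rmk:sep}
A tree of $\fF_j$ has all marks equal to $j$ and all labels less than $j$. On an interval of $\T_j$ its nested integrals stay within that interval, where $U_j$ is a constant $y$ known at the left endpoint. Its contribution to \eqref{scheme} is therefore a sum over the $(d+1)^{j+1}$ ways to assign an index in $\{0,\ldots,d\}$ to each vertex. Each summand is a scalar stochastic integral, depending only on $Z$, times a composition of derivatives of the vector fields at $y$. In particular the scheme is explicit.
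\end{remark}

\section{Global convergence and effort}\label{sec:global}
We compare the integrator with the process $\bar y$ in which no correction is postponed,
\[
\bar y_t=y_0+\int_{(0,t]}(F_0+\cdots+F_{n-1})\cdot\rd Z .
\]

\begin{lemma}[Defect]\label{lem:defect}
With $V=(V_0,\ldots,V_d)$ we have $V(\bar y_-)=F_0+\cdots+F_{n-1}+O(\eps_h)$.
\end{lemma}
\begin{proof}
The bound on the size of $\T_0$ gives $\sum_t|e_t|=O(\eps_h)$. The state $U_j(t)$ contains the integral of $F_m$ up to time $\sigma_j(t)$ if $m\leq j$, and up to time $\sigma_m(t)$ if $m>j$. Hence
\[
\bar y_--U_j=\sum_{m<n}J_{\max(m,j)}F_m+O(\eps_h).
\]
It follows that
\begin{align*}
\bar y_-&=U_0+\Delta+O(\eps_h),&\Delta&=\sum_{m<n}J_mF_m,\\
U_j&=U_{j+1}+\Delta_j+O(\eps_h),&\Delta_j&=\sum_{m\leq j}(J_{j+1}-J_j)F_m .
\end{align*}
By \eqref{treebound} and Lemma~\ref{lem:J}, we have $\Delta=O(h_0^{1/2})$ and $\Delta_j=O(h_{j+1}^{1/2})$. Attaching $\fD$ or $\fD_j$ at a vertex differentiates the vector field at that vertex in the direction $\Delta$ or $\Delta_j$, respectively.

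Taylor's formula now shows that the combination in step 1 of Procedure~\ref{proc} has value $V(\bar y_-)+O(h_0^{n/2}+\eps_h)$. Note that $h_0^{n/2}\leq\eps_h$. A tree deleted in step 2 is proper, so its value is $O(\eps_h)$.

In step 3, let $v$ have $k$ children. Then $k\leq m<n$, so $D^kV_i$ is Lipschitz and has $n-m$ further bounded derivatives. Thus, in the norm of $k$-linear maps,
\[
D^kV_i(U_j)=\sum_{q<n-m}\frac1{q!}D^{k+q}V_i(U_{j+1})[\,\cdot\,,\Delta_j,\ldots,\Delta_j]+O\bigl(h_m^{(n-m)/2}+\eps_h\bigr),
\]
where we used $j+1\leq m$. The value of the tree $\tau$ is linear in the factor at $v$. Estimating from the leaves to the root as in \eqref{treebound}, we find that step 3 changes the value by
\[
O\bigl(w(\tau)(h_m^{(n-m)/2}+\eps_h)\bigr)=O(\eps_h).
\]
The number of steps depends only on $n$, and the final value is $\sum_mF_m$.
\end{proof}

\begin{theorem}[Global error]\label{th:global}
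For every admissible system,
\[
\E\max_{t\in\T_{n-1}}|y_t-\hat y_t|^2\leq C\,h_0h_1\cdots h_{n-1}.
\]
\end{theorem}
\begin{proof}
Let $f(t)=\E\sup_{s\leq t}|y_s-\bar y_s|^2$, which is finite. Doob's inequality, the It\^o isometry and Lemma~\ref{lem:defect} give
\[
f(t)\leq10\int_0^t\max_i\E\Bigl|V_i(y_{s-})-\sum_mF^i_m(s)\Bigr|^2\rd s\leq20\int_0^tf(s)\,\rd s+C\eps_h^2 .
\]
Gronwall's lemma yields $f(1)\leq C\eps_h^2$. A point of $\T_{n-1}$ belongs to every grid, so at such a point $\hat y$ and $\bar y$ differ by at most $\sum_t|e_t|$.
\end{proof}

\begin{corollary}[Effort of the multiscale integrator]\label{cor:upper}
Let $d,N\geq1$. Error $Cr_1(N)$ can be attained using on average at most $N$ values of linear combinations $\sum_i\xi_iV_i$. This uses on average at most $CdN$ scalar stochastic integrals, each needed only to absolute precision $(2dN)^{-C}$. Error $Cr_d(N)$ can be attained using on average at most $N$ values of individual fields $V_i$.
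\end{corollary}
\begin{proof}
The term $j=0$ in \eqref{scheme} is an Euler step, and costs at most $2\kappa_0$ evaluations. For $j\geq1$, first compute $V_0(y),\ldots,V_d(y)$. In each tree of $\fF_j$ choose a leaf, and fix the indices at the other $j$ vertices. By linearity, the sum over the index of the chosen leaf amounts to placing there a known combination of the $V_i(y)$. The other vertices then need one single query each, of order at most $j\leq n-1$. Hence the term $j$ costs at most $Cd^j$ single queries.

Derivatives of order $q\leq n-1$ are Lipschitz. Difference quotients with $2^q$ function values therefore approximate them to any accuracy, uniformly over the class. We choose the increments, in terms of the scalar integrals at hand, so that $|e_t|\leq h_0\eps_h$. The expected number of evaluations is at most $C_1\sum_j\kappa_j/h_j$. We take $C_1$ valid for all orders up to $n$.

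Put $N_0=N/(nC_1)$, and let $k$ be the number of $j<n$ with $\kappa_j\leq N_0$. If $k=0$, output $y_0$. Otherwise use the integrator with $k$ in place of $n$, taking $h_j$ to be the least power of two that is at least $\kappa_j/N_0$. The expected effort is at most $N$. By Theorem~\ref{th:global} the error is at most $Cr_\kappa(N_0)\leq Cr_\kappa(N)$.

For $\kappa=1$, Remark~\ref{rmk:sep} shows that the expected number of integrals is at most $C\sum_jd^{j+1}/h_j\leq CdN$. Each multiplies a vector of norm at most one. Rounding them to precision $c\,d^{-n}h_0\eps_h$ can therefore be absorbed in $e_t$, and every $h_j$ is at least $1/N$.
\end{proof}

\section{Low rank approximation of iterated integrals}\label{sec:rank}
Let $b\geq2$ be even. Let $X^1,\ldots,X^n,B$ be Brownian motions in $\R^b$, each with covariance $sb^{-1}I$ at time $s$. Let $\beta$ be a standard real Brownian motion. All of these start at zero and are independent. Put $\Phi_0=1$ and
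\[
\Phi_k(s)=X^1_s\otimes\cdots\otimes X^k_s,\qquad\Psi_k(s)=\int_s^2\Phi_k\,\rd\beta,\qquad
\rho_k(m)=\prod_{j=0}^{k-1}\frac{b^j}m .
\]
We study two tensors in $(\R^b)^{\otimes(k+1)}$, one for each kind of query:
\[
\cI_k=\int_1^2\Phi_k\otimes\rd B\quad(1\leq k\leq n),\qquad
\cI'_k=\int_1^2\Phi_{k+1}\,\rd\beta\quad(0\leq k\leq n-1).
\]
They are governed by the matrices
\[
K_k=\int_1^2\Phi_k\Phi_k^{\mathrm T}\rd s,\qquad K'_k=\int_1^2\Psi_k\Psi_k^{\mathrm T}\rd s ,
\]
for the same ranges of $k$. We write $\lambda_1\geq\lambda_2\geq\cdots$ for eigenvalues, padded with zeros. We bound the eigenvalues from above and a determinant from below. Together these bounds force many eigenvalues to be large.

\begin{lemma}[Upper bounds for eigenvalues]\label{lem:upper}
For all $i\geq1$ we have $\E\lambda_i(K_k)\leq C\rho_k(i)/i$ and $\E\lambda_i(K'_k)\leq C\rho_k(i)/i^2$.
\end{lemma}
\begin{proof}
We claim that for every real $m>0$ there is an adapted, piecewise continuous process $\hat\Phi$ on $[1,2]$ with two properties. Its values span a random space of dimension at most $m$, and $\sup_s\E|\Phi_k(s)-\hat\Phi(s)|^2\leq C\rho_k(m)$.

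If $k=0$ or $m<2$, take $\hat\Phi=0$. Otherwise divide $[1,2]$ into $\lfloor m/2\rfloor$ equal intervals, and let $\sigma(s)$ be the left endpoint of the one containing $s$. By It\^o's formula and independence,
\[
\Phi_k(s)=\Phi_k(\sigma(s))+\sum_{a=1}^k\int_{\sigma(s)}^s\Phi^{(a)}\otimes_a\rd X^a .
\]
Here $\Phi^{(a)}$ omits the factor $X^a$, and $\otimes_a$ inserts a factor in position $a$. Define $\hat\Phi$ by replacing each $\Phi^{(a)}$ by its approximation of dimension at most $m/(2kb)$, which exists by induction on $k$.

If an integrand takes its values in a random subspace $\mathcal L$, its integral lies in $\mathcal L\otimes_a\R^b$, because its Riemann sums do. So the values of $\hat\Phi$ span a space of dimension at most $m/2+m/2$. By the It\^o isometry the mean-square error is at most $Cm^{-1}\rho_{k-1}(m/b)=C\rho_k(m)$. This proves the claim.

For $m\geq2$, approximate $\Psi_k(s)$ by $\Psi_k(\sigma(s))-\int_{\sigma(s)}^s\hat\Phi\,\rd\beta$, where $\hat\Phi$ has dimension at most $m/2$. For $m<2$, approximate it by zero. This gives dimension at most $m$ and mean-square error at most $C\rho_k(m)/m$.

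Finally, $\sum_{i>m}\lambda_i(K_k)$ is the minimum of $\int_1^2\dist(\Phi_k,\mathcal L)^2\rd s$ over subspaces $\mathcal L$ of dimension at most $m$, and likewise for $K'_k$. Since $\lambda_i\leq(2/i)\sum_{i'>i/2}\lambda_{i'}$, the lemma follows.
\end{proof}

We use Anderson's inequality \cite{An} in the following form. If $\zeta$ is a centred Gaussian vector and $a$ is fixed, then $|a+\zeta|$ is stochastically at least $|\zeta|$.

\begin{lemma}[Multi-affine Gaussian maps]\label{lem:affine}
Let $\eta_1,\ldots,\eta_m$ be independent standard Gaussian vectors. Let $P(\eta_1,\ldots,\eta_m)$ take values in a Euclidean space and be affine in each argument. If $P_{\mathrm{top}}$ is its $m$-linear part, then
\[
\E\log|P|^2\geq\log\E|P_{\mathrm{top}}|^2-m\log4 .
\]
\end{lemma}
\begin{proof}
Consider first $P=a+H\eta$ with $H\neq0$. In suitable coordinates $|H\eta|^2=|H|^2\sum_ip_ig_i^2$. Here $|H|$ is the Frobenius norm, the $p_i\geq0$ sum to one, and the $g_i$ are standard normal. Anderson's inequality and concavity of the logarithm give
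\[
\E\log|a+H\eta|^2\geq\log|H|^2+\E\log g_1^2\geq\log|H|^2-\log4,
\]
since $\E\log g_1^2=-1.27\ldots$. In general, apply this to $\eta_m$. The resulting matrix $H$ is affine in each of the other arguments, so we conclude by induction.
\end{proof}

Recall that $|v_1\wedge\cdots\wedge v_m|^2$ is the Gram determinant of $v_1,\ldots,v_m$. For a finite set $T$ write $\mathcal V_k(T)=|\bigwedge_{t\in T}\Phi_k(t)|^2$, with $\mathcal V_k(\emptyset)=1$.

\begin{lemma}[Volume]\label{lem:volume}
Let $0\leq k\leq n$, and let $h>0$ satisfy $b^{k-1}h\leq1$. Let $T\subset[1,2]$ consist of at most $b^k$ points at mutual distances at least $h$. Then
\[
\E\log\mathcal V_k(T)\geq|T|\log\bigl(c\,\rho_k(1/h)\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ we have $\mathcal V_0(T)=1$. Let $k\geq1$, so that $h\leq1$. Let $t_1<t_2<\cdots$ be the points of $T$, and put $t_0=0$. For real $a_i$ and $S_i=\sum_{i'\geq i}a_{i'}$ we have
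\[
\sum_{i,i'}a_ia_{i'}\min(t_i,t_{i'})=\sum_i(t_i-t_{i-1})S_i^2\geq\frac h4\sum_ia_i^2 .
\]
We may therefore write $X^k_t=\zeta_t+(h/4b)^{1/2}\eta_t$ for $t\in T$. The $\eta_t$ are independent standard Gaussian vectors, independent of $\zeta$ and of $\Phi_{k-1}$.

The wedge product $\bigwedge_t(\Phi_{k-1}(t)\otimes X^k_t)$ is affine in each $\eta_t$. Its top coefficients are indexed by colourings $\omega\colon T\to\{1,\ldots,b\}$. Up to the factor $(h/4b)^{|T|/2}$ they are $\bigwedge_t(\Phi_{k-1}(t)\otimes\mathbf e_{\omega(t)})$, where $\mathbf e_1,\ldots,\mathbf e_b$ is the standard basis. Factors of different colours are orthogonal. Lemma~\ref{lem:affine} thus gives
\begin{equation}\label{colour}
\E\log\mathcal V_k(T)\geq|T|\log\frac h{16b}+\E\log\sum_\omega\prod_{i=1}^b\mathcal V_{k-1}\bigl(\omega^{-1}(i)\bigr).
\end{equation}

Cut $T$ into blocks of $b/2$ consecutive points, the last possibly shorter. Keep only the colourings that are injective on each block, and that use the first $b/2$ colours on odd blocks and the other colours on even blocks. A block of $r$ points has at least $(b/2\mathrm e)^r$ such colourings. So there are at least $(b/2\mathrm e)^{|T|}$ in all.

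For these colourings each colour class has at most $\lceil|T|/b\rceil\leq b^{k-1}$ points, at mutual distances at least $bh/2$. The induction hypothesis applies to every class. By the inequality of arithmetic and geometric means, \eqref{colour} yields
\[
\E\log\mathcal V_k(T)\geq|T|\log\Bigl(\frac h{32\mathrm e}\cdot c\,\rho_{k-1}\bigl(2/(bh)\bigr)\Bigr).
\]
Since $h\,\rho_{k-1}(1/(bh))=\rho_k(1/h)$, the induction is complete.
\end{proof}

\begin{proposition}[Lower bounds for eigenvalues]\label{prop:eig}
There is $\theta=\theta(n)\in(0,1)$ with the following property. Let $m$ be an integer with $b^{k-1}\leq m\leq b^k$. Then each of the events
\[
\lambda_{\lceil\theta m\rceil}(K_k)\geq\theta\rho_k(m)/m,\qquad
\lambda_{\lceil\theta m\rceil}(K'_k)\geq\theta\rho_k(m)/m^2
\]
has probability at least $\theta$.
\end{proposition}
\begin{proof}
Put $h=1/m$. For $u\in[0,h/2]$ and $1\leq i\leq m$, let $s_i=1+u+(i-1)h$. By Lemma~\ref{lem:volume},
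\begin{equation}\label{vol1}
\E\log\Bigl|\bigwedge_i\Phi_k(s_i)\Bigr|^2\geq m\log\bigl(c\rho_k(m)\bigr).
\end{equation}
With $s_{m+1}=2$ we have $\bigwedge_i\Psi_k(s_i)=\bigwedge_i\int_{s_i}^{s_{i+1}}\Phi_k\,\rd\beta$. Given $\Phi_k$, these factors are independent centred Gaussian vectors. The conditional mean square of their wedge product is the integral of $\mathcal V_k(\{t_1,\ldots,t_m\})$ over $t_i\in[s_i,s_{i+1}]$. Restrict this integral to $t_i\in[s_i,s_i+h/2]$, where the points are $h/2$-separated. Lemma~\ref{lem:affine}, Jensen's inequality and Lemma~\ref{lem:volume} then give
\begin{equation}\label{vol2}
\E\log\Bigl|\bigwedge_i\Psi_k(s_i)\Bigr|^2\geq m\log\bigl(ch\rho_k(m)\bigr).
\end{equation}

Let $(K,v,\mu)$ stand for $(K_k,\Phi_k,\rho_k(m)/m)$ or for $(K'_k,\Psi_k,\rho_k(m)/m^2)$. The matrix $K$ dominates the average over $u$ of $\frac h2\sum_iv(s_i)v(s_i)^{\mathrm T}$. The function $\log\det$ is increasing and concave. Moreover $\det(I+a\sum_iv_iv_i^{\mathrm T})\geq a^m|\bigwedge_iv_i|^2$ for $a>0$. Hence \eqref{vol1} and \eqref{vol2} imply
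\[
\E\log\det(I+K/\lambda)\geq m\log(c\mu/\lambda)\qquad\text{for all }\lambda>0.
\]
Take $\lambda=c\mu/\mathrm e$ and put $x_i=\lambda_i(K)/\lambda$. Then $\sum_i\E\log(1+x_i)\geq m$.

By Lemma~\ref{lem:upper}, $\E x_i\leq C(m/i)^q$ with $q=k+1$ or $q=k+2$ respectively. In both cases $2\leq q\leq n+1$. Therefore $\E\log(1+x_i)\leq\varphi(i/m)$, where $\varphi(t)=\log(1+Ct^{-q})$ is decreasing and integrable on $(0,\infty)$. Choose $\theta_0>0$ and an integer $\Theta$ with $\int_0^{\theta_0}\varphi\leq\frac14$ and $\int_\Theta^\infty\varphi\leq\frac14$.

The indices $i<\theta_0m$ and $i>\Theta m$ contribute at most $m/2$ to the sum. So $x=x_{\lceil\theta_0m\rceil}$ satisfies $\E\log(1+x)\geq1/(2\Theta)$ and $\E x\leq C\theta_0^{-q}$. Since $\log(1+x)\leq\min(x,\sqrt x)$, we obtain
\[
\frac1{2\Theta}\leq\frac1{4\Theta}+\Bigl(\E x\cdot\Pb\bigl(x>1/(4\Theta)\bigr)\Bigr)^{1/2}.
\]
This bounds the probability from below, and any sufficiently small $\theta$ will do.
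\end{proof}

\begin{lemma}[Sign patterns]\label{lem:signs}
Let $g$ be a standard Gaussian vector in $\R^S$.

(i) For every closed orthant $\mathcal O$ we have $\Pb\bigl(\dist(g,\mathcal O)^2\leq S/14\bigr)\leq\mathrm e^{-S/56}$.

(ii) Let $\Pi\colon\R^P\to\R^S$ be a polynomial map of degree at most $n+1$, with $0\leq P\leq cS$. Then $\dist(g,\Pi(\R^P))^2\geq S/14$ with probability at least $1-\mathrm e^{-1/112}$.
\end{lemma}
\begin{proof}
Each coordinate of $g$ lies at distance at least one on the wrong side of zero with probability greater than $1/7$. Chernoff's bound gives (i).

Warren's theorem \cite{Wa} states that $S$ polynomials of degree at most $q$ in $P$ variables, where $1\leq P\leq S$, have at most $(4\mathrm eqS/P)^P$ patterns of strict signs. Subtracting a small positive constant from the polynomials shows that the same bound holds if zero is counted as negative. For small $c$, the image of $\Pi$ is therefore covered by at most $\mathrm e^{S/112}$ closed orthants. This is also true when $P=0$. A union bound gives (ii).
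\end{proof}

Let $\Sigma_r$ denote the set of sums of at most $r$ elementary tensors $v_0\otimes\cdots\otimes v_k$. In particular $\Sigma_r=\{0\}$ for $r<1$.

\begin{theorem}[Low rank approximation]\label{th:rank}
After decreasing $\theta(n)$, the following holds for every integer $m$ with $b^{k-1}\leq m\leq b^k$. Each of the events
\[
\dist(\cI_k,\Sigma_{\theta m})^2\geq\theta\rho_k(m),\qquad
\dist(\cI'_k,\Sigma_{\theta m})^2\geq\theta\rho_k(m)/m
\]
has probability at least $\theta$.
\end{theorem}
\begin{proof}
Condition on $X^1,\ldots,X^k$ and $\beta$. Then $\cI_k$ is centred Gaussian with covariance $b^{-1}K_k\otimes I$. Integration by parts gives
\[
\cI'_k=\Psi_k(1)\otimes X^{k+1}_1+\int_1^2\Psi_k\otimes\rd X^{k+1},
\]
so $\cI'_k$ is centred Gaussian with covariance at least $b^{-1}K'_k\otimes I$.

Let $\mu$ be as in the proof of Proposition~\ref{prop:eig}. On the event of that proposition, the covariance has $S=b\lceil\theta m\rceil$ eigenvalues of size at least $\theta\mu/b$. Project onto the corresponding eigenvectors and rescale to unit variance. Under this linear map, $\Sigma_r$ becomes the image of a polynomial map of degree $k+1$ in at most $(k+1)br$ variables. For $r\leq c\theta m$, Lemma~\ref{lem:signs}(ii) applies. The squared distance from $\Sigma_r$ is then at least $(\theta\mu/b)S/14\geq\theta^2m\mu/14$, with conditional probability at least $1-\mathrm e^{-1/112}$.
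\end{proof}

\section{Optimality of the multiscale integrator}\label{sec:opt}
We now construct random systems that contain many copies of the tensors of \S\ref{sec:rank}. We show that every algorithm fails on them with fixed probability, and then deduce the main theorem.

Let $d\geq2n+8$ and $b=2\lfloor d/(2n+8)\rfloor$, so that $cd\leq b\leq d/(n+4)$. Take $Z^i=W^i/\sqrt d$, where the $W^i$ are independent standard Wiener processes. The construction depends on an integer $M\geq1$ and on constants $\Gamma\geq1$ and $\gamma>0$ chosen below.

\emph{The random fields.} For $x\in\R^{nb}$ define
\[
\psi(x)=\mathrm e^{-|x|^2/2}\bigl(x^{\mathbf a}/\sqrt{\mathbf a!}\bigr)_{\mathbf a}
\]
in the Hilbert space $\mathcal H$ of square-summable families indexed by multi-indices $\mathbf a$. Then $\langle\psi(x),\psi(x')\rangle=\mathrm e^{-|x-x'|^2/2}$. This is also the $L^2$ inner product of $\mathrm e^{\mathrm i\langle g,x\rangle}$ and $\mathrm e^{\mathrm i\langle g,x'\rangle}$ for a standard Gaussian vector $g$. Hence the derivatives of $\psi$ up to order $n+1$ are bounded, as multilinear maps, independently of $b$.

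Fix a smooth $\chi\colon\R^3\to[0,1]$ that is supported in $(-\frac12,\frac12)^3$ and equals one on $[-\frac14,\frac14]^3$. Fix a smooth $\tilde\chi\colon[0,\infty)\to[0,1]$ that equals one on $[0,1]$ and zero on $[4,\infty)$. For each \emph{cell} $z\in\mathbb Z^3$ put
\[
\chi_z(a,x)=\chi(a-z)\,\tilde\chi\Bigl(\frac{|a|^2+|x|^2}{\Gamma^2M}\Bigr).
\]
Let $Q=8\lceil b\log(2\Gamma\sqrt M)\rceil$. For $1\leq j\leq b$, let $\sG_{z,j}$ be matrices with $Q$ rows and with columns indexed by $\mathbf a$. All their entries are independent $\mathcal N(0,1/Q)$ variables, independent of $Z$. Define the almost surely smooth functions
\[
f_j(a,x)=\sum_z\chi_z(a,x)\,\sG_{z,j}\psi(x)\in\R^Q .
\]

\emph{The system.} The state is $y=(y^A,y^X,y^O)\in\R^3\times\R^{nb}\times\R^Q$, and $y_0=0$. Form $n+4$ disjoint groups of $b$ drivers. Using constant unit vector fields, let each coordinate of $y^A$ be the sum of the drivers in one of the first three groups. In the same way, let $y^X$ list the drivers in the next $n$ groups. With $L=(2Md/b)^{1/2}$, give the $j$th driver of the last group the vector field
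\[
y\mapsto\bigl(0,\,0,\,\gamma L^{-n}f_j(Ly^A,Ly^X)\bigr).
\]
All other vector fields vanish.

Rescale time by $s=2Mt$ and space by $L$. Then $y^A$ becomes a standard Brownian motion $A$ in $\R^3$. The component $y^X$ and the last group of drivers become $X=(X^1,\ldots,X^n)$ and $B$ as in \S\ref{sec:rank}, independent of $A$. We have
\begin{equation}\label{output}
y^O_1=\gamma L^{-n-1}\sum_{z,j}\sG_{z,j}v_{z,j},\qquad
v_{z,j}=\int_0^{2M}\chi_z(A_s,X_s)\psi(X_s)\,\rd B^j_s\in\mathcal H .
\end{equation}

\begin{lemma}[Admissibility]\label{lem:adm}
The system fails to be admissible with probability at most $C\gamma$.
\end{lemma}
\begin{proof}
Consider the Gaussian process $\langle u_0,\sG_{z,j}D^q\psi(x)[u_1,\ldots,u_q]\rangle$. It is indexed by $q\leq n$, $j\leq b$, the cells with $\chi_z\not\equiv0$, the points $|x|\leq2\Gamma\sqrt M$, and unit vectors $u_0,\ldots,u_q$. Its standard deviation is at most $CQ^{-1/2}$. As a map into $L^2$ it is $CQ^{-1/2}$-Lipschitz in the continuous indices.

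For $0<t\leq1$, the logarithm of its covering number at radius $tQ^{-1/2}$ is therefore at most
\[
Cb\log(2\Gamma\sqrt M)+C(b+Q)\log(2/t)\leq CQ\log(2/t).
\]
Dudley's theorem \cite{Du} bounds the expected supremum by a constant times the integral, over the radius, of the square root of this logarithm. So the expected supremum is at most $C$. The $\chi_z$ have disjoint supports and derivatives bounded by $C$ up to order $n$, and $L\geq1$. The lemma follows from the Leibniz rule and Markov's inequality.
\end{proof}

Let $\cZ$ be the set of cells $z$ for which $A$ stays in $z+[-\frac14,\frac14]^3$ throughout $[2l+1,2l+2]$, for some integer $0\leq l<M$. Let $l(z)$ be the first such $l$. Clearly $|\cZ|\leq M$.

\begin{lemma}[Many cells]\label{lem:cells}
We have $\E|\cZ|\geq cM$.
\end{lemma}
\begin{proof}
Let $n_z$ be the number of such $l$ for the cell $z$. At times $s\geq1$ the density of $A_s$ modulo $\mathbb Z^3$ is uniformly bounded below, so $\E\sum_zn_z\geq cM$. On the other hand,
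\[
\E\sum_zn_z^2\leq\sum_{l,l'<M}\Pb\bigl(|A_{2l+1}-A_{2l'+1}|\leq1\bigr)\leq C\sum_{l,l'<M}(1+|l-l'|)^{-3/2}\leq CM .
\]
Now apply the Cauchy--Schwarz inequality, $(\E\sum_zn_z)^2\leq\E|\cZ|\cdot\E\sum_zn_z^2$.
\end{proof}

\begin{proposition}[Failure with fixed probability]\label{prop:fail}
There are $\Gamma,p,c>0$, depending only on $n$, with the following property. Let $M\geq1$ and $\gamma>0$, and let $m$ be an integer with $b^{k-1}\leq m\leq b^k$. Each inequality below holds with probability at least $p$, taken over the fields, the path and the algorithm.

(a) If $1\leq k\leq n$ and at most $cmM$ joint queries are used, then $|y_1-\hat y|^2\geq c\gamma^2M^{-n}\rho_k(m)$.

(b) If $0\leq k<n$ and at most $cbmM$ single queries are used, then $|y_1-\hat y|^2\geq c\gamma^2M^{-n}\rho_k(m)/m$.

(c) If $1\leq k\leq n$ and a code of at most $cbmM$ bits is used, then the inequality in (a) holds.
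\end{proposition}
\begin{proof}
For $z\in\cZ$ put $x_z=X_{2l(z)}$ and $I_z=[2l(z)+1,2l(z)+2]$. Let $H_z$ be the event that $|X_s-x_z|\leq\Gamma$ and $|A_s|^2+|X_s|^2\leq\Gamma^2M$ for all $s\in I_z$. By Doob's inequality, the expected number of $z\in\cZ$ for which $H_z$ fails is at most $CM/\Gamma^2$. Using Lemma~\ref{lem:cells}, fix $\Gamma$ so that this is at most $\frac12\theta\,\E|\cZ|$ for all $M$. Put $\alpha=\mathrm e^{-\Gamma^2/2}$.

Given $A$, the increments of $(X,B)$ after time $2l(z)$ have the law considered in \S\ref{sec:rank}. We may take $\beta=\sqrt b\,B^j$ for any $j$. Let $E_z$ be one of the events of Proposition~\ref{prop:eig} or Theorem~\ref{th:rank}, formed from these increments. Then
\begin{equation}\label{good}
\E\,\#\{z\in\cZ: H_z\cap E_z\text{ occurs}\}\geq\tfrac12\theta\,\E|\cZ|\geq cM .
\end{equation}

The map $\psi(x)\mapsto\psi(x-x_z)$ preserves inner products, so it extends to an isometry of $\mathcal H$. Follow it by the projection onto the monomials that contain exactly one variable from each of the first $k$ blocks, and no others. This gives a contraction $\Lambda_z$ with
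\[
\Lambda_z\psi(x)=\mathrm e^{-|x-x_z|^2/2}\,(x^1-x_z^1)\otimes\cdots\otimes(x^k-x_z^k).
\]

\emph{What the queries reveal.} A query point lies in the support of at most one $\chi_z$. The answer is determined by $\sG_{z,j}\phi$, for one $j$ or for all $j$. Here $\phi\in\mathcal H$ is a directional derivative of $\chi_z\psi$ of order at most $n$. By the Leibniz rule, $\Lambda_z\phi$ is a sum of at most $C_*=(n+1)^n$ elementary tensors.

Let $\mathcal L_{z,j}$ be the span of the vectors $\phi$ on which $\sG_{z,j}$ has been queried. Condition on the path, the algorithm's randomness and all the answers. The restrictions of the $\sG_{z,j}$ to $\mathcal L_{z,j}^\perp$ then retain their independent Gaussian laws. This follows by induction on the queries, since each is determined by the previous answers. So the sum in \eqref{output} is conditionally Gaussian with covariance $\varsigma^2Q^{-1}I$, where
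\[
\varsigma^2=\sum_{z,j}\dist(v_{z,j},\mathcal L_{z,j})^2 .
\]
Since $Q\geq8$, Anderson's and Chebyshev's inequalities show that
\begin{equation}\label{posterior}
|y_1-\hat y|^2\geq\tfrac14\gamma^2L^{-2n-2}\varsigma^2\geq c\gamma^2M^{-n-1}\varsigma^2
\end{equation}
with conditional probability at least $\frac12$.

\emph{Proof of (a).} Put $\mathcal T_z=\sum_j\Lambda_zv_{z,j}\otimes\mathbf e_j$ and $\delta^2=\theta\rho_k(m)$. Call $z\in\cZ$ \emph{hard} if $\dist(\mathcal T_z,\Sigma_{\theta m/2})\geq\alpha\delta$. Let $\cI$ be the copy of $\cI_k$ belonging to $z$, and let $E_z$ be the event $\dist(\cI,\Sigma_{\theta m})\geq\delta$.

Condition on $(A,X)$ and suppose that $H_z$ holds. Then $\chi_z(A_s,X_s)\mathrm e^{-|X_s-x_z|^2/2}\geq\alpha$ on $I_z$. So $\mathcal T_z$ is centred Gaussian with covariance at least that of $\alpha\cI$. It has the law of both $\mathcal R+\alpha\cI$ and $\mathcal R-\alpha\cI$, for a suitable independent Gaussian tensor $\mathcal R$. If both of these are closer than $\alpha\delta$ to $\Sigma_{\theta m/2}$, subtraction shows that $E_z$ fails. Therefore
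\[
\Pb(z\text{ is hard}\mid A,X)\geq\tfrac12\,\Pb(H_z\cap E_z\mid A,X).
\]
By \eqref{good}, the expected number of hard cells is at least $2p_0M$ for some $p_0=p_0(n)>0$. Their number is at most $M$, so it is at least $p_0M$ with probability at least $p_0$.

With at most $cmM$ queries and $c$ small, at most $p_0M/2$ cells receive more than $\theta m/(2C_*)$ queries. Consider any other hard cell. For joint queries the space $\mathcal L_{z,j}=\mathcal L_z$ does not depend on $j$, and $(\Lambda_z\mathcal L_z)\otimes\R^b\subset\Sigma_{\theta m/2}$. Since $\Lambda_z$ is a contraction, this cell contributes at least $\alpha^2\delta^2$ to $\varsigma^2$. Thus $\varsigma^2\geq cM\rho_k(m)$ with probability at least $p_0$, and \eqref{posterior} gives (a).

\emph{Proof of (b).} Use $k+1$ blocks in the definition of $\Lambda_z$, and put $\delta^2=\theta\rho_k(m)/(bm)$. Call a pair $(z,j)$ with $z\in\cZ$ hard if $\dist(\Lambda_zv_{z,j},\Sigma_{\theta m/2})\geq\alpha\delta$. Given $(A,X)$ and on $H_z$, the covariance of $\Lambda_zv_{z,j}$ is at least that of $\alpha b^{-1/2}\cI'_k$, formed with $\beta=\sqrt b\,B^j$.

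The symmetrization used in (a), summed over $j$, shows that at least $p_0bM$ pairs are hard with probability at least $p_0$. A single query concerns only one pair. So for small $c$, at most $p_0bM/2$ pairs receive more than $\theta m/(2C_*)$ queries. Every other hard pair has $\Lambda_z\mathcal L_{z,j}\subset\Sigma_{\theta m/2}$ and contributes at least $\alpha^2\delta^2$. Hence $\varsigma^2\geq cM\rho_k(m)/m$ with probability at least $p_0$, and \eqref{posterior} gives (b).

\emph{Proof of (c).} Given $(A,X)$, the $v_{z,j}$ are independent centred Gaussian vectors, because the $\chi_z$ have disjoint supports. Apply \eqref{good} to the first event of Proposition~\ref{prop:eig}. With probability at least $c$, the conditional covariance of $v=(v_{z,j})$ has $S\geq cbmM$ eigenvalues of size at least $\alpha^2\theta\rho_k(m)/(bm)$. On this event, Lemma~\ref{lem:signs}(i) shows that every ball of radius $\delta$ has conditional probability at most $\mathrm e^{-S/56}$, for some $\delta^2=cM\rho_k(m)$.

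Let $Z'$ be a conditionally independent copy of $Z$ given $A$, $X$ and the code, and let it be independent of the fields. Let $v'$ and $y'_1$ correspond to $Z'$. Summing over the at most $2^R$ values of the code gives, on the same event,
\[
\Pb(|v-v'|\leq\delta\mid A,X)\leq2^R\mathrm e^{-S/56}\leq\mathrm e^{-1/112},
\]
provided $R\leq cbmM$ with $c$ small.

By \eqref{output}, given the two paths we have $|y_1-y'_1|\geq\frac12\gamma L^{-n-1}|v-v'|$ with probability at least $\frac12$. The two paths have the same law and lead to the same output $\hat y$. One of the two errors is at least $\frac12|y_1-y'_1|$, which proves (c).
\end{proof}

\begin{theorem}[Main result: Optimal effort of strong simulation]\label{th:main}
For every $n\geq1$ there are $c,C>0$ such that the following hold for all $d\geq2n+8$ and $N\geq1$, with $r_\kappa$ as in \eqref{rate}.

(a) The minimal errors satisfy
\[
c\,r_1(N)\leq e_{\mathrm{joint}}(N)\leq C\,r_1(N),\qquad
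c\,r_d(N)\leq e_{\mathrm{single}}(N)\leq C\,r_d(N).
\]
The upper bounds are attained without evaluating derivatives. The lower bounds hold already for drift-free systems driven by Wiener processes, with state dimension at most $Cd\log(2N)$.

(b) The error $Cr_1(N)$ is attained using on average at most $CdN$ scalar stochastic integrals, each to precision $(2dN)^{-C}$. Conversely, $e_{\mathrm{bit}}(dN)\geq c\,r_1(N)$.
\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{cor:upper}. For the lower bounds take $\Gamma$ and $p$ from Proposition~\ref{prop:fail}. By Lemma~\ref{lem:adm} we can fix $\gamma=\gamma(n)$ so that the random system is admissible with probability at least $1-p/4$.

Stop a given algorithm if it attempts more than $4N/p$ queries. On an admissible system this happens with probability at most $p/4$. Suppose Proposition~\ref{prop:fail} applies to the stopped algorithm. Then with probability at least $p/2$ the system is admissible, the algorithm is not stopped, and the stated inequality holds. Hence for some admissible system the mean-square error is at least $p/2$ times the stated bound. The same reasoning applies to codes, without stopping. It remains to choose $k$, $m$ and $M$.

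For joint queries and for codes, let $N'=\lceil C_0N\rceil$ with $C_0=C_0(n)$ large. If $N'\leq b^n$, take $M=1$, $m=N'$, and $k\in\{1,\ldots,n\}$ with $b^{k-1}\leq m\leq b^k$. Otherwise take $k=n$, $m=b^n$ and $M=\lceil N'/m\rceil$. In both cases $N'\leq mM\leq2N'$, so parts (a) and (c) of the proposition apply. Since $b\geq cd$,
\[
M^{-n}\rho_k(m)=\rho_k(mM)\geq c\prod_{j<k}\frac{d^j}N\geq c\,r_1(N)^2 .
\]

For single queries we may assume $N\geq d$, since $r_d(N)=1$ for $N\leq d$. Let $N'=\lceil C_0N/d\rceil$. If $N'\leq b^{n-1}$, take $M=1$, $m=N'$, and $k<n$ with $b^{k-1}\leq m\leq b^k$. Otherwise take $k=n-1$, $m=b^{n-1}$ and $M=\lceil N'/m\rceil$. Part (b) of the proposition applies, and
\[
M^{-n}\frac{\rho_k(m)}m=\frac{\rho_k(mM)}{mM}\geq c\,\frac dN\prod_{j=1}^k\frac{d^j}N\geq c\,r_d(N)^2 .
\]
In all cases $M\leq CN$, so the state dimension $3+nb+Q$ is at most $Cd\log(2N)$.
\end{proof}

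Solving $r_\kappa(N)=\eps$ with the second formula in \eqref{rate} gives the following.

\begin{corollary}[Effort for a given accuracy]
Let $d\geq2n+8$ and $0<\eps\leq\eps_0(n)$. Up to constants depending only on $n$, the least number of queries that guarantees error $\eps$ is
\[
\min_{1\leq k\leq n}d^{(k-1)/2}\eps^{-2/k}\quad\text{(joint)},\qquad
\min_{1\leq k\leq n}d^{(k-1)/2+1/k}\eps^{-2/k}\quad\text{(single)}.
\]
\end{corollary}

\begin{remark}[Which order to use]
For joint queries, order $k/2$ is optimal when $d^{k-1}\leq N\leq d^k$. This corresponds to $d^{-k(k+1)/4}\leq\eps\leq d^{-k(k-1)/4}$. In this range, derivatives beyond the $k$th affect only the constants. In particular, for $N\leq d$ no method improves on the Euler scheme by more than a constant factor, even if it is given every iterated integral. For single queries, the effort $d/\eps$ associated with order one Runge--Kutta methods is optimal for $\eps\geq1/d$. It ceases to be optimal for $\eps\ll1/d$ as soon as $n\geq3$.
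\end{remark}

\section{Example integrators}\label{sec:ex}
\begin{example}[Order one]
For $n=2$, Procedure~\ref{proc} gives $F_0=V(U_0)$ and $F_1=DV(U_1)[J_0V(U_1)]$. Take Euler steps on $\T_0$. At the end of each interval $(s,t]$ of $\T_1$, add
\[
\sum_{j=0}^dDV_j(\hat y_s)\Bigl[\sum_{i=0}^d\mathcal A_{ij}V_i(\hat y_s)\Bigr],\qquad
\mathcal A_{ij}=\int_{(s,t]}\bigl(Z^i_{u-}-Z^i_{\sigma_0(u)}\bigr)\,\rd Z^j_u .
\]
Each directional derivative can be replaced by one difference quotient. With $h_1$ of order $dh_0$, this attains error $C\sqrt d/N$ from $N\geq d$ evaluations.
\end{example}

\begin{example}[Order three halves]
For $n=3$ the first two corrections are unchanged. With all vector fields evaluated at $U_2$, the third is
\begin{align*}
F_2={}&D^2V[J_0V,J_1V]-\tfrac12D^2V[J_0V,J_0V]\\
&+DV\bigl[J_1(DV[J_0V])+J_0(DV[J_1V])-J_0(DV[J_0V])\bigr].
\end{align*}
When the grids coincide, this reduces to the third order terms of the Picard expansion of \eqref{sde}.
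\end{example}

The table lists the effort for accuracy $\eps$, up to constants, in the range where each order is used. The column for one grid gives the joint count when all step sizes are equal. For $k\geq2$ it is also the single count.
\[
\begin{array}{c|c|c|c}
\text{order }k/2&\text{one grid}&\text{multiscale, joint}&\text{multiscale, single}\\\hline
1/2&\eps^{-2}&\eps^{-2}&d\,\eps^{-2}\\
1&d\,\eps^{-1}&d^{1/2}\eps^{-1}&d\,\eps^{-1}\\
3/2&d^2\eps^{-2/3}&d\,\eps^{-2/3}&d^{4/3}\eps^{-2/3}\\
2&d^3\eps^{-1/2}&d^{3/2}\eps^{-1/2}&d^{7/4}\eps^{-1/2}
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{An} T.W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, Proc. Amer. Math. Soc. 6 (1955), 170--176.
\bibitem{BB} K. Burrage, P.M. Burrage, Order conditions of stochastic Runge--Kutta methods by B-series, SIAM J. Numer. Anal. 38 (2000), 1626--1646.
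\bibitem{CC} J.M.C. Clark, R.J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980, 162--171.
\bibitem{CEMW} C. Curry, K. Ebrahimi--Fard, S.J.A. Malham, A. Wiese, Algebraic structures and stochastic differential equations driven by L\'evy processes, arXiv:1601.04880.
\bibitem{DO} D. Dela Cruz, H. Oberhauser, The singular values of L\'evy's area matrix, arXiv:2606.08928.
\bibitem{Di} A.S. Dickinson, Optimal approximation of the second iterated integral of Brownian motion, Stoch. Anal. Appl. 25 (2007), 1109--1128.
\bibitem{DCJ} N. Doikov, E.M. Chayti, M. Jaggi, Second-order optimization with lazy Hessians, Proc. 40th International Conference on Machine Learning, 2023.
\bibitem{Du} R.M. Dudley, The sizes of compact subsets of Hilbert space and continuity of Gaussian processes, J. Funct. Anal. 1 (1967), 290--330.
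\bibitem{FPL} E. Ferrucci, O. Perr\'ee, T. Lyons, Concise $(\eps,r)$-representations of a path, arXiv:2607.26281.
\bibitem{Gu} M. Gubinelli, Ramification of rough paths, J. Differential Equations 248 (2010), 693--721.
\bibitem{KP} P.E. Kloeden, E. Platen, Numerical Solution of Stochastic Differential Equations, Springer, 1992.
\bibitem{LMW} G. Lord, S.J.A. Malham, A. Wiese, Efficient strong integrators for linear stochastic systems, SIAM J. Numer. Anal. 46 (2008), 2892--2919.
\bibitem{Ma} V.E. Maiorov, On best approximation by ridge functions, J. Approx. Theory 99 (1999), 68--94.
\bibitem{MR} C. Marinelli, M. R\"ockner, On maximal inequalities for purely discontinuous martingales in infinite dimensions, S\'eminaire de Probabilit\'es XLVI, Springer, 2014, 293--315.
\bibitem{MG} T. M\"uller-Gronbach, Optimal pointwise approximation of SDEs based on Brownian motion at discrete points, Ann. Appl. Probab. 14 (2004), 1605--1642.
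\bibitem{PBL} E. Platen, N. Bruti-Liberati, Numerical Solution of Stochastic Differential Equations with Jumps in Finance, Springer, 2010.
\bibitem{PSS} P. Przyby{\l}owicz, M. Sobieraj, {\L}. St\c{e}pie\'n, Efficient approximation of SDEs driven by countably dimensional Wiener process and Poisson random measure, arXiv:2108.02394.
\bibitem{R10} A. R\"o{\ss}ler, Runge--Kutta methods for the strong approximation of solutions of stochastic differential equations, SIAM J. Numer. Anal. 48 (2010), 922--952.
\bibitem{R25} A. R\"o{\ss}ler, A class of stochastic Runge--Kutta methods for stochastic differential equations converging with order 1 in $L^p$-norm, arXiv:2506.22657.
\bibitem{Sm} S.A. Smolyak, Quadrature and interpolation formulas for tensor products of certain classes of functions, Soviet Math. Dokl. 4 (1963), 240--243.
\bibitem{TWW} J.F. Traub, G.W. Wasilkowski, H. Wo\'zniakowski, Information-Based Complexity, Academic Press, 1988.
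\bibitem{Wa} H.E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968), 167--178.
\end{thebibliography}
\end{document}
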